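\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FPU}{{\sc fpu}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\Large Integrability and chaos in the $1{:}2{:}4$ resonant particle chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all mass ratios for which the periodic Fermi--Pasta--Ulam
chain of four particles in $1{:}2{:}4$~resonance, with a non-zero cubic
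term in the potential, has an integrable normal form.
There are exactly two: the known one with two opposite masses equal and a
new one with four different masses.
For all other mass ratios the chain itself is chaotic at every
sufficiently small energy~$E$, with topological entropy of exact
order~$\sqrt{E}$.
This rests on two results for the general $1{:}2{:}4$~resonance.
The cubic normal form has a horseshoe whenever both its coefficients are
non-zero, and positive entropy survives both the terms beyond the normal
form and a small detuning.
\end{abstract}

Key words: Fermi-Pasta-Ulam chain; resonance; normal forms; horseshoe;
topological entropy

\section{Introduction}

The spatially periodic Fermi--Pasta--Ulam (\FPU) chain of four particles
with masses $m_j>0$ has the Hamiltonian
\begin{equation}
\label{chain}
  H(p,q) = \sum_{j=1}^4 \Bigl( \frac{p_j^2}{2m_j} + V(q_{j+1}-q_j) \Bigr),
  \qquad V(z) = \frac{1}{2}z^2 + \frac{\alpha}{3}z^3 + \frac{\beta}{4}z^4,
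\end{equation}
where $q_5=q_1$.
Removing the centre of mass leaves three degrees of freedom (dof) and a
stable equilibrium at the origin.
For equal masses the normal form at this equilibrium is
integrable~\cite{RV00}.
Bruggeman and Verhulst~\cite{BV17} showed that unequal masses can produce
first order resonances, and that the mass ratios with frequencies
$1{:}2{:}4$ fill twelve curves.
On these curves Han{\ss}mann, Mazrooei-Sebdani and Verhulst~\cite{HMV}
singled out the chains with two opposite masses equal.
There the normal form has no cubic terms and is integrable at order four,
as it is for all masses if $\alpha=0$.
The other mass ratios with $\alpha\neq0$ were left open, see
also~\cite{ver20}.

The study of the general $1{:}2{:}4$~resonance goes back to~\cite{vdA83}.
Christov~\cite{chr12} used differential Galois theory to show that its
complexified cubic normal form in general has no additional meromorphic
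integral, see also~\cite{yam19} and the review~\cite{VB24}.
A result of this kind does not provide chaotic real orbits, and it says
nothing about the orbits of the system before truncation.
Geometric mechanisms for non-integrability are known for the resonances
$1{:}1{:}2$~\cite{dui84} and $1{:}2{:}3$~\cite{HV90}.
For $1{:}2{:}4$ we know of no earlier proof of chaos.

\subsection{Problem formulation}

Put $z_j=x_j+\I y_j$ and $\tau_j=\frac12|z_j|^2$.
A Hamiltonian in $1{:}2{:}4$~resonance has the quadratic part
$H_2^0=\tau_1+2\tau_2+4\tau_3$, whose flow is a circle action.
Up to degree four the invariants of this action are generated by
the~$\tau_j$ and, in the notation of~\cite{HMV},
\[
  \sigma_1+\I\sigma_2 = \tfrac12 z_1^2\bar z_2, \qquad
  \sigma_3+\I\sigma_4 = \tfrac12 z_2^2\bar z_3, \qquad
  \sigma_5+\I\sigma_6 = \tfrac12 z_1^2z_2\bar z_3 .
\]
After rotating the $z_j$ the cubic part of the normal form is
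\begin{equation}
\label{cubic}
  \cH_3 = a\sigma_1 + b\sigma_3, \qquad a,b\geq0 .
\end{equation}
We call a truncated normal form integrable if it has three independent
commuting real analytic integrals near the origin, one of them~$H_2^0$.
For small $E>0$ the level $\{H=E\}$ has a component that is a $5$--sphere
around the origin.
We write $\htop(E)$ for the topological entropy of the untruncated flow on
this sphere.

The inverse masses $\mu_j=1/m_j$ are considered up to a common factor and
up to rotations and reflections of the ring.
Two configurations are special, namely
\begin{equation}
\label{sym}
  \mu_{1,3} = \frac{19\pm\sqrt{143}}{4}, \qquad \mu_2=\mu_4=\frac12
\end{equation}
from~\cite{HMV}, and
\begin{equation}
\label{new}
\begin{split}
  \mu_{1,3} &= \frac{21+\sqrt{65}}{8}
     \pm\frac12\sqrt{\frac{2587+251\sqrt{65}}{104}}\,, \\
  \mu_{2,4} &= \frac{21-\sqrt{65}}{8}
     \pm\frac12\sqrt{\frac{2587-251\sqrt{65}}{104}}\,,
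\end{split}
\end{equation}
that is $\mu\approx(6.96,\,2.78,\,0.30,\,0.45)$.

\begin{theorem}
\label{thmchain}
Let the chain~\eqref{chain} be in $1{:}2{:}4$~resonance, with
$\alpha\neq0$ and $\beta$ arbitrary.
\begin{itemize}
\item[(i)] For the masses \eqref{sym} and~\eqref{new} the chain has an
integrable normal form of order four, and $\htop(E)=o(\sqrt E)$ as
$E\to0$.
\item[(ii)] For all other masses no truncated normal form of order
$\geq3$ is integrable, and there are $c_1,c_2,E_0>0$ such that
\begin{equation}
\label{entropy}
  c_1\sqrt E \;\leq\; \htop(E) \;\leq\; c_2\sqrt E
  \qquad\mbox{for all } 0<E<E_0 .
\end{equation}
\end{itemize}
\end{theorem}

\noindent
The integrability for~\eqref{sym} is the result of~\cite{HMV}.
Part~(ii) follows from two theorems that are not restricted to particle
chains.
Neither requires the ratio $a/b$ to be small, large or generic.

\begin{theorem}
\label{thmhorse}
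Let $ab\neq0$.
For all sufficiently small $h\neq0$ the flow of~$\cH_3$ on
$\{H_2^0=\frac12,\ \cH_3=h\}$, reduced by the circle action, has a
hyperbolic periodic orbit~$\gamma_h$ with a transverse homoclinic orbit,
both in $\{\tau_1>0\}$.
The orbit $\gamma_h$ depends analytically on~$h$ and its period tends to
infinity as $h\to0$.
\end{theorem}

\begin{theorem}
\label{thmentropy}
Let $H_\nu$ be a $C^\infty$ family of Hamiltonians on~$\R^6$ with
$H_\nu(0)=0$ and $\D H_\nu(0)=0$, such that $H_0$ has the cubic normal
form $H_2^0+a\sigma_1+b\sigma_3$.
If $ab\neq0$, then there is $c_0>0$ such that \eqref{entropy} holds
uniformly for all detunings $|\nu|\leq c_0\sqrt E$.
If $ab=0$ and $\nu=0$, then $\htop(E)=o(\sqrt E)$.
\end{theorem}

\subsection{Plan of the paper}

Section~\ref{secchain} locates the zeros of $a$ and~$b$ among the resonant
masses.
In section~\ref{secmode} we describe the flow of~$\cH_3$ near the
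normal--$3$--mode and its homoclinic loop, and in section~\ref{sec2dof} we
build the horseshoe from this description.
Section~\ref{secrec} restores the fast angle and the terms that depend on
it.
Open questions are collected in section~\ref{secconcl}.

\section{The inhomogeneous \FPU-chain}
\label{secchain}

We use the co-ordinates
\[
  \eta_1=q_3-q_1, \qquad \eta_2=q_4-q_2, \qquad \eta_3=q_2-q_1+q_4-q_3 .
\]
The four elongations $q_{j+1}-q_j$ are the expressions
$\frac12(\pm\eta_1\pm\eta_2\pm\eta_3)$ with an odd number of minus signs.
Hence the potential energy is
$\frac12|\eta|^2-\alpha\eta_1\eta_2\eta_3+O(|\eta|^4)$, a form familiar
from equal masses~\cite{RV00}.
The masses only enter the kinetic energy, whose Hessian in the conjugate
momenta is
\[
  G = \begin{pmatrix} v_1&0&d_1\\ 0&v_2&d_2\\ d_1&d_2&v_1+v_2\end{pmatrix},
  \qquad
  \begin{array}{ll}
  v_1=\mu_1+\mu_3, & d_1=\mu_1-\mu_3,\\
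  v_2=\mu_2+\mu_4, & d_2=\mu_4-\mu_2 .
  \end{array}
\]
The masses are positive if and only if $|d_j|<v_j$ for $j=1,2$.
The eigenvalues of~$G$ are the squared frequencies, which we scale to
$(\gamma_1,\gamma_2,\gamma_3)=(1,4,16)$.
Put $\chi(\gamma)=(\gamma-1)(\gamma-4)(\gamma-16)$.
Taking the trace and evaluating $\det(\gamma-G)=\chi(\gamma)$ at $v_1$
and~$v_2$ gives
\begin{equation}
\label{fibre}
  v_1+v_2=\tfrac{21}{2}, \qquad
  \chi(v_1)=d_1^2(v_2-v_1), \qquad \chi(v_2)=d_2^2(v_1-v_2) .
\end{equation}
Here $v_1\neq v_2$ because $\chi(\frac{21}{4})\neq0$.
Conversely, \eqref{fibre} makes $\det(\gamma-G)-\chi(\gamma)$ a polynomial
of degree at most one with two zeros.
So \eqref{fibre} characterises the resonant masses, in agreement
with~\cite{HMV}.

The normal mode co-ordinates are given by $\eta=\sum x_je_j$, with
suitably scaled eigenvectors $e_j$ of~$G$.
The only cubic monomials in~$x$ with non-zero average are $x_1^2x_2$ and
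$x_2^2x_3$, with averages $\frac12\sigma_1$ and~$\frac12\sigma_3$.
Thus $2a$ and $2b$ are the absolute values of their coefficients in
$\alpha\eta_1\eta_2\eta_3$.

\begin{lemma}
\label{lemab}
Let $\alpha\neq0$.
Then $a=b=0$ for the masses~\eqref{sym}, $a=0\neq b$ for the
masses~\eqref{new}, and $ab\neq0$ for all other resonant masses.
\end{lemma}

\begin{proof}
Suppose $d_1d_2=0$, say $d_2=0$.
By~\eqref{fibre} we have $v_2\in\{1,4\}$.
The value $v_2=4$ gives $d_1^2=\frac{209}{4}>v_1^2$ and is excluded.
The value $v_2=1$ gives $d_1^2=\frac{143}{4}$, which is~\eqref{sym}.
Then $\eta_2$ is a multiple of~$x_1$ while $\eta_1,\eta_3$ depend only on
$x_2,x_3$, so $a=b=0$.

If $d_1d_2\neq0$, then $v_1,v_2$ are not eigenvalues and $e_j$ is a
multiple of $(d_1/(\gamma_j-v_1),\,d_2/(\gamma_j-v_2),\,1)$.
For $i\neq j$ the coefficient of $x_i^2x_j$ is therefore a non-zero
multiple of
\[
  \frac{1}{(\gamma_i-v_1)(\gamma_i-v_2)}
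  +\frac{1}{(\gamma_i-v_1)(\gamma_j-v_2)}
  +\frac{1}{(\gamma_j-v_1)(\gamma_i-v_2)}\,.
\]
Over the common denominator the numerator is
\[
  3v_1v_2+\gamma_j^2+2\gamma_i\gamma_j-\tfrac{21}{2}(\gamma_i+2\gamma_j)
  = \begin{cases}
      3(v_1v_2-\frac{47}{2}), & (i,j)=(1,2),\\
      3(v_1v_2+2), & (i,j)=(2,3).
    \end{cases}
\]
Hence $b\neq0$, and $a=0$ exactly if $v_{1,2}=\frac14(21\pm\sqrt{65})$ up
to relabelling.
At these two values $\chi(v)=\frac14(731-199v)$, so that~\eqref{fibre}
gives
\[
  d_{1,2}^2=\frac{2587\pm251\sqrt{65}}{104}>0, \qquad
  v_{1,2}^2-d_{1,2}^2=\frac{702\pm22\sqrt{65}}{104}>0 .
\]
These are the masses~\eqref{new}, and they are positive.
\end{proof}

The quartic part of a normal form is a quadratic form in~$\tau$ plus
$b_4\sigma_5+b_5\sigma_6$.
For $a=b=0$ this makes $\tau_2+\tau_3$ an additional integral, as found
in~\cite{HMV}.
For $a=0\neq b$ the cubic part conserves~$\tau_1$, but $\sigma_5$ and
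$\sigma_6$ do not.
Here we use that the normalising transformation is not unique.
The time one map of $F=k_1\sigma_1+k_2\sigma_2$ preserves $H_2^0$ and the
cubic terms, and adds
\[
  \{b\sigma_3,F\} = b\,(k_1\sigma_6-k_2\sigma_5)
\]
to the quartic terms.
With $k_1=-b_5/b$ and $k_2=b_4/b$ the normal form of order four becomes
$H_2^0+b\sigma_3$ plus a quadratic form in~$\tau$.
This function, $H_2^0$ and~$\tau_1$ are independent and commute, which
proves the integrability in theorem~\ref{thmchain}(i).

\section{Nonlinear oscillators near the normal--$3$--mode}
\label{secmode}

In this section and the next we assume $ab\neq0$.

\subsection{Equations of motion}

Let $\omega=(1,2,4)$ and let $Z_j$ be $\sqrt{\omega_j}\,\bar z_j$ times a
constant phase factor.
Then $H_2^0=\frac12|Z|^2$ and Hamilton's equations read
$\dot Z_j=2\I\omega_j\,\partial H/\partial\bar Z_j$.
For suitable phases $\cH_3=\frac b2K$ with
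\[
  K=\frac k2\im Z_1^2\bar Z_2+\frac14\im Z_2^2\bar Z_3, \qquad
  k=\frac{\sqrt2\,a}{b}>0 .
\]
We study the flow of~$K$,
\begin{equation}
\label{eom}
  \dot Z_1=-k\bar Z_1Z_2, \qquad
  \dot Z_2=kZ_1^2-\bar Z_2Z_3, \qquad \dot Z_3=Z_2^2,
\end{equation}
on the sphere $|Z|=1$, and from now on $h$ denotes the value of~$K$.
Complex conjugation preserves~\eqref{eom} and changes the sign of~$K$, so
it suffices to treat $h>0$.

The normal--$3$--mode is the circle $Z_1=Z_2=0$.
Near it we reduce the circle action by writing
\[
  Z=(w\E^{\I\phi},\ w_2\E^{2\I\phi},\ |Z_3|\E^{4\I\phi}) .
\]
As $\phi$ is defined modulo~$\pi/2$, the points $(w,w_2)$ and
$\iota(w,w_2)=(\I w,-w_2)$ represent the same point of the reduced phase
space.
The reduced equations are $\dot w=2\I\,\partial K/\partial\bar w$ and
$\dot w_2=4\I\,\partial K/\partial\bar w_2$, with
\begin{equation}
\label{Kred}
  K=\frac k2\im w^2\bar w_2+\frac14\sqrt{1-|w|^2-|w_2|^2}\;\im w_2^2 .
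\end{equation}
The origin has the eigenvalues $0,0,-1,1$.
The motion on its centre manifold is governed by the quartic form
\[
  Q(w)=\im w^4 .
\]

\begin{lemma}
\label{lemfen}
Near the origin there are co-ordinates $(\xi,s,u)\in\mathbb{C}\times\R^2$,
of any prescribed finite smoothness and tangent to
$(w,\re w_2,\im w_2)$, in which $\iota(\xi,s,u)=(\I\xi,-s,-u)$ and
\begin{equation}
\label{fen}
  \dot s=(-1+f)s, \quad \dot u=(1+g)u, \quad
  \dot\xi=X(\xi)+suY, \quad K=K_0(\xi)+suL .
\end{equation}
Here $f,g,Y,L$ are functions of $(\xi,s,u)$ with $f(0)=g(0)=0$ and
$L(0)=\frac12$, while
\begin{equation}
\label{centre}
  X(\xi)=-k^2\bar\xi^{\,3}+O(|\xi|^4), \qquad
  K_0(\xi)=\tfrac14k^2Q(\xi)+O(|\xi|^5) .
\end{equation}
\end{lemma}

\begin{proof}
This is Fenichel's normal form~\cite{fen79,jon95}; we recall the
construction to keep track of $K$ and~$\iota$.
Multiply the terms of order $\geq3$ in~\eqref{Kred} by a radial cut-off
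function.
If its support is small, the new flow has unique centre-stable and
centre-unstable manifolds, foliated by strong stable and strong unstable
fibres over the centre manifold.
These have the prescribed smoothness since the centre eigenvalues vanish,
and they are $\iota$--invariant by uniqueness.

Subtract the graphs of the two manifolds from $\im w_2$ and $\re w_2$, so
that they become $\{u=0\}$ and $\{s=0\}$.
This gives the first two equations.
Let $\pi^s(w,s)$ and $\pi^u(w,u)$ be the $w$--co-ordinates of the base
points of the fibres, and put $\xi=\pi^s+\pi^u-w$.
Let $X$ and~$K_0$ be the vector field and the Hamiltonian on the centre
manifold.
The flow maps fibres to fibres and $K$ is constant on each fibre.
Hence $\dot\xi-X(\xi)$ and $K-K_0(\xi)$ vanish on $\{s=0\}$ and on
$\{u=0\}$, and so are divisible by~$su$.
Finally, $\dot w_2=kw^2-\bar w_2$ up to cubic terms, so the centre
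manifold is $w_2=k\bar w^2+O(|w|^3)$.
Substituting this yields~\eqref{centre}.
\end{proof}

\subsection{Following the homoclinic loop}

Fix a small $\rho>0$ and write $h=\frac14k^2\delta^4$ with $\delta\to0$.
In the level $\{K=h\}$ consider the sections $\Sigma=\{s=\rho\}$ and
$\Sigma^\pm=\{u=\pm\rho\}$ near the $s$-- and $u$--axis, respectively.
On each of them $\xi$ is a co-ordinate, and $\xi$ and~$-\xi$ represent the
same reduced point.
The map~$\iota$ identifies $\Sigma^-$ with~$\Sigma^+$, turning $\xi$
through~$\pi/2$.
The solution
\begin{equation}
\label{loop}
  Z(t)=(0,\ 1/\cosh t,\ \tanh t)
\end{equation}
of~\eqref{eom} reduces to a homoclinic loop of the origin.

\begin{lemma}
\label{lemglobal}
The flow along~\eqref{loop} defines a map $\Sigma^+\to\Sigma$.
In the variable $w=\xi/\delta$ this map converges in~$C^1$ on compact sets
to the real linear map
\begin{equation}
\label{M}
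  Mw=\cosh\kappa\;\E^{-\I\pi/4}w-\sinh\kappa\;\E^{\I\pi/4}\bar w,
  \qquad \kappa=\pi k .
\end{equation}
\end{lemma}

\begin{proof}
On~\eqref{loop} take $\phi=-\pi/4$ for $t<0$ and $\phi=0$ for $t>0$.
Then $w_2=\I/\cosh t$ and $w_2=1/\cosh t$, respectively, so the loop
leaves through~$\Sigma^+$ and returns through~$\Sigma$.
The map between these sections is smooth in $(\xi,h)$, and it fixes
$\xi=0$ because $\{Z_1=0\}$ is invariant.
It remains to find its derivative at $\xi=0$, $h=0$.

The variational equation for~$Z_1$ is $\dot Z_1=-k\bar Z_1/\cosh t$.
Between $t=-\infty$ and $t=\infty$ it multiplies $\re Z_1$ by
$\E^{-\kappa}$ and $\im Z_1$ by~$\E^{\kappa}$.
Since $Z_1=\E^{-\I\pi/4}w$ for $t<0$ and $Z_1=w$ for $t>0$, the limits of
the variation of~$w$ are related by~$M$.
By~\eqref{fen} the variation of~$\xi$ is constant along the $u$-- and
$s$--axis, and it equals these limits because $\xi$ is tangent to~$w$ at
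the origin.
\end{proof}

\subsection{Passing the normal mode}

How an orbit passes the origin is decided by
\begin{equation}
\label{j}
  j=\frac{suL}{h}=1-\frac{K_0(\xi)}{h}=1-Q(\xi/\delta)+O(\delta),
\end{equation}
where the last equality holds in~$C^1$ for bounded $\xi/\delta$.
The curve $\Gamma=\{Q=1\}$ has four branches, on which $\arg w$
modulo~$\pi/2$ runs through $\mathopen]0,\pi/4\mathclose[$.
Orbits that enter away from~$\Gamma$ hardly change~$\xi$.
Orbits that enter exponentially close to $\{j=0\}$ stay long enough to
slide along~$\Gamma$.
We write $\asymp$ for equality up to a factor between two positive
constants.

\begin{lemma}
\label{lempass}
\begin{itemize}
\item[(i)] On compact subsets of $\{Q<1\}$, in the variable $\xi/\delta$,
the flow defines a map $\Sigma\to\Sigma^+$ that tends to the identity
in~$C^1$.
\item[(ii)] Let $I,I'$ be compact intervals of arguments on one branch
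of~$\Gamma$, with $\max I<\min I'$.
For small~$\delta$, either sign and all $(\theta,\theta')\in I\times I'$
there is a passage from $\arg\xi=\theta$ on~$\Sigma$ to $\arg\xi=\theta'$
on~$\Sigma^\pm$.
It depends smoothly on $(\theta,\theta',\delta)$ and takes a time
$\asymp\delta^{-2}$.
The values $j_{\rm in}$, $j_{\rm out}$ of~$j$ at its two ends tend to
zero in $C^1(I\times I')$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a passage from $(\xi_{\rm in},\rho,\pm\rho\E^{-\Delta})$ to
$(\xi_{\rm out},s_{\rm out},\pm\rho)$ along which $\xi=O(\delta)$, with
$\log(1/\delta)\leq\Delta\leq O(\delta^{-2})$.
We may assume $|f|,|g|\leq\frac12$.
Then the passage takes a time $\asymp\Delta$, and
$\int(s+|u|)\,\D t\leq4\rho$.
As $X$ conserves~$K_0$, we have
\[
  \frac{\D}{\D t}(suL)=-su\,\D K_0(Y)=O(\delta^3)\,suL .
\]
So $suL$ changes by a factor $1+O(\delta)$, and $|su|\asymp\E^{-\Delta}$
throughout.

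First treat $\xi_{\rm in}$ and $\Delta$ as independent.
In the variables $\ell=(\log s,\log|u|)$ and~$\xi$ the variational
equations are
\begin{align*}
  \D\dot\ell &= O(s+|u|)\,|\D\ell|+O(1)\,|\D\xi|, \\
  \D\dot\xi &= X'(\xi)\,\D\xi+O(\E^{-\Delta})\,(|\D\ell|+|\D\xi|),
\end{align*}
with $X'=O(\delta^2)$ and initially $\D\ell=(0,-\D\Delta)$.
If $\rho$ was chosen small enough, Gronwall's inequality gives
\begin{align*}
  |\D\ell+(0,\D\Delta)| &\leq \tfrac14|\D\Delta|+O(\Delta)\sup|\D\xi|, \\
  |\D\xi-\D\xi_{\rm in}| &\leq O(\delta^2\Delta)\,|\D\xi_{\rm in}|
    +O(\Delta\E^{-\Delta})\bigl(|\D\Delta|+\Delta\sup|\D\xi|\bigr) .
\end{align*}
Since $\Delta^2\E^{-\Delta}\to0$, it follows that
$\sup|\D\xi|=O(|\D\xi_{\rm in}|+\Delta\E^{-\Delta}|\D\Delta|)$.
The exit time, defined by $\log|u|=\log\rho$, therefore has the variation
$c\,\D\Delta+O(\Delta)|\D\xi_{\rm in}|$ with $\frac13\leq c\leq3$.
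We conclude that
\begin{equation}
\label{var}
  \frac{\partial\xi_{\rm out}}{\partial\xi_{\rm in}}
    ={\rm id}+O(\delta^2\Delta+\Delta^2\E^{-\Delta}), \qquad
  \frac{\partial\xi_{\rm out}}{\partial\Delta}
    =cX(\xi_{\rm out})+O(\Delta\E^{-\Delta}),
\end{equation}
and that the first derivatives of $\log s_{\rm out}$ are $O(\Delta)$.
Now impose $K=h$.

(i) Here $j\asymp1$, so $u>0$ and $\E^{-\Delta}\asymp\delta^4$.
During the passage $\xi$ moves by $O(\delta^3|\log\delta|)$.
By~\eqref{j}, $\Delta$ is a function of~$\xi_{\rm in}$ with derivative
$O(1/\delta)$.
By~\eqref{var} the derivative of the passage map is
${\rm id}+O(\delta^2|\log\delta|)$.

(ii) Take $\theta=\arg\xi_{\rm in}\in I$ and $\Delta\asymp\delta^{-2}$ as
parameters.
Since $\partial K_0/\partial|\xi|\asymp\delta^3$, the equation $K=h$
determines $|\xi_{\rm in}|\asymp\delta$, with
$\partial\xi_{\rm in}/\partial\theta=O(\delta)$ and
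$\partial\xi_{\rm in}/\partial\Delta$ exponentially small.
Let $\tilde I$ be a compact interval of arguments on the same branch, with
$I\cup I'$ in its interior.
As long as $\arg\xi\in\tilde I$, the smallness of~$j$ keeps
$|\xi|\asymp\delta$, and by~\eqref{centre}
\[
  \frac{\D}{\D t}\arg\xi=\frac{k^2Q(\xi)}{|\xi|^2}+O(\delta^3)
  \asymp\delta^2 .
\]
If $\delta^2\Delta$ is a small constant, the passage ends before $I'$ is
reached.
By~\eqref{var}, $\theta'=\arg\xi_{\rm out}$ satisfies
$\partial\theta'/\partial\Delta\asymp\delta^2$ and
$\partial\theta'/\partial\theta=O(1)$ while it lies in~$\tilde I$.
Hence $\theta'$ sweeps out~$I'$ as $\Delta$ increases.
We can solve for $\Delta=\Delta(\theta,\theta')\asymp\delta^{-2}$, with
derivatives $O(\delta^{-2})$.
By~\eqref{j}, $j_{\rm in}$, $j_{\rm out}$ and their first derivatives are
then bounded by $\E^{-\Delta}$ times a power of~$1/\delta$.
\end{proof}

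\section{Dynamics in two degrees of freedom}
\label{sec2dof}

For a loop to a saddle-centre, chaos is found by intersecting a level
curve in the centre manifold with its image under the linear scattering
map~\cite{ler91,MHO92}.
We follow this idea, but our level curve~$\Gamma$ is not closed.
An orbit that arrives on~$\Gamma$ can only depart further downstream, so
we need intersections that come in the right order.

\subsection{Transitions of the linear map}

The {\em position} of a point of~$\Gamma$ is its argument modulo~$\pi/2$,
a number in $\mathopen]0,\pi/4\mathclose[$.
A {\em transition} is a finite orbit $P,MP,\ldots,M^nP$ with $n\geq1$ such
that
\begin{itemize}
\item the departure point $P$ and the arrival point $M^nP$ lie
on~$\Gamma$,
\item $Q<0$ at all intermediate points,
\item $M^n\Gamma$ is transverse to~$\Gamma$ at~$M^nP$.
\end{itemize}
We write $A\to B$ if the arrival position of the transition~$A$ is smaller
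than the departure position of~$B$.

\begin{lemma}
\label{lemlin}
For every $\kappa>0$ there are transitions $A$ and~$B$, with arrival
points on different lines through the origin, such that $A\to A$, $A\to B$
and $B\to A$.
\end{lemma}

\begin{proof}
Put $x+\I y=\E^{\I\pi/8}w$, $C=\cosh\kappa/\sqrt2$ and $S=\sinh\kappa$, so
that $2C^2-S^2=1$.
Then
\[
  Q=6x^2y^2-x^4-y^4, \qquad M=C\,{\rm id}+N, \qquad
  N=\begin{pmatrix}0&C-S\\-C-S&0\end{pmatrix}.
\]
With $r=\sqrt2-1$, the points of~$\Gamma$ have slopes $y/x=\pm m$, where
$r<m<1/r$.
The position increases with the positive slope~$m$, and the slope $-m$ has
the same position as the slope~$1/m$.
By homogeneity it suffices to specify $P$ up to a factor.

The reflection $R(x,y)=(x,-y)$ preserves~$Q$ and anticommutes with~$N$.
All our orbits satisfy $M^nP=\pm RP$.
Then $\pm RM^n$ fixes $P$ and maps $NP$ to~$-NP$.
Thus the differentials of $Q$ and $Q\circ M^n$ at~$P$ take the same
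non-zero value on~$P$ and opposite values on~$NP$.
Since
\[
  \D Q_P(NP)=8xy\,\bigl((2C-S)y^2-(2C+S)x^2\bigr),
\]
transversality holds unless $P$ has slope $\pm m_*$, where
$m_*^2=(2C+S)/(2C-S)>1$.
To compare slopes with $m_*$ we use the identity
\begin{equation}
\label{ident}
  (C+S)^2(2C-S)=C^2(2C+S)+S .
\end{equation}

{\em The transition $A$.}
Take $P=(C,C+S)$.
Then $MP=(1,0)$, where $Q<0$, and $M^2P=RP$.
The slope $m_A=1+\sqrt2\tanh\kappa$ of~$P$ is less than~$1/r$, and
$m_A>m_*$ by~\eqref{ident}.
The arrival slope is $-m_A$ and $1/m_A<m_A$, so $A\to A$.

For $B$ it now suffices to find an orbit as above, with $Q<0$ at the
intermediate points, whose end points have slopes $\pm m_B$ with
$r<m_B<m_*$.
If it departs at slope~$-m_B$, then $A\to B$ and $B\to A$ both amount to
$m_B<m_A$.
If it departs at slope~$+m_B$, we need $m_B>1/m_A$ in addition.

{\em The transition $B$ for $S\geq1$.}
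Take $P=(1+C,C+S)$, for which $MP=RP$.
Its slope $m_B$ is at least~$1$.
Moreover $m_B<m_*$, because the right hand side of~\eqref{ident} is less
than $(1+C)^2(2C+S)$.

{\em The transition $B$ for $S<1$.}
Now $S<C=\cos\vartheta$ with $0<\vartheta<\pi/4$, and $M$ lies in the
one-parameter group
$M^t=\cos(t\vartheta)\,{\rm id}+N\sin(t\vartheta)/\sin\vartheta$.
The slope $m(t)$ of $M^t(0,1)$ is a positive multiple of
$\cot(t\vartheta)$.
Define $t_0\in\mathopen]0,\pi/(2\vartheta)\mathclose[$ by $m(t_0)=1/r$.
We have $M(r,1)=q\,(1,r)$ with $q=\E^{-\kappa}$, and $M^{1/2}$ is a
multiple of ${\rm id}+M$.
Hence $m(t_0+1)=r$ and
\[
  m(t_0+\tfrac12)^2=\frac{1+q^2r^2+2qr}{r^2+q^2+2qr}
  <\frac{1+q^2r^2}{r^2+q^2}=m_*^2,
\]
where the inequality holds because $m_*>1$.
Choose the integer $n\geq2$ with $t_0+\frac12\leq\frac n2<t_0+1$ and put
$P=M^{-n/2}(0,1)$.
Then $M^nP=-RP$, the departure slope is $-m_B$ with $m_B=m(n/2)$, and
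$r<m_B<m_*$.
The intermediate points are of the form $M^t(0,1)$ with
$|t|\leq\frac n2-1<t_0$, so $Q<0$ there.

In both cases the arrival slope of~$B$ differs from~$-m_A$.
\end{proof}

\subsection{The horseshoe}

We now prove theorem~\ref{thmhorse}, writing the maps in Shilnikov's cross
form~\cite{shi67}.
The limit $\delta\to0$ plays the role of an anti-integrable
limit~\cite{AA90}.

Near $\delta\Gamma$ use $\theta=\arg\xi$ modulo~$\pi$ and~$j$ as
co-ordinates on the sections.
Let $i\in\{A,B\}$ be a transition of length~$n$.
Following the loop $n$ times, with $n-1$ passages in between, gives a map
$(\theta^-,j^-)\mapsto(\theta^+,j^+)$ from $\Sigma^+$ to~$\Sigma$.
By lemmas \ref{lemglobal} and~\ref{lempass}(i) it converges to~$M^n$
in~$C^1$ near the departure point.
Transversality means that $\partial j^+/\partial\theta^-\neq0$ in the
limit.
By the implicit function theorem the map can be written as
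\[
  \theta^\pm=\Psi_i^\pm(j^-,j^+), \qquad |j^\pm|\leq j_0,
\]
with $j_0>0$ and bounds on the first derivatives independent of~$\delta$.
For small~$j_0$ the values lie in the interiors of compact intervals
$I_i^\pm$ around the departure and arrival angles.
We take these so short that the inequalities of lemma~\ref{lemlin} hold
between the entire intervals, and that the rectangles
$\Pi_i=I_i^+\times[-j_0,j_0]\subseteq\Sigma$ are disjoint.

Let $il$ be one of $AA$, $AB$, $BA$.
Lemma~\ref{lempass}(ii) connects every $\theta\in I_i^+$ to every
$\theta^-\in I_l^-$.
Indeed, if the two intervals lie on the same branch modulo~$\pi$ we exit
through~$\Sigma^+$, and otherwise we exit through $\Sigma^-$ and
apply~$\iota$.
Given $\theta\in I_i^+$ and $|j^+|\leq j_0$, the equation
\[
  \theta^-=\Psi_l^-\bigl(j_{\rm out}(\theta,\theta^-),j^+\bigr)
\]
has a unique solution $\theta^-\in I_l^-$ by contraction.
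We obtain a branch $(\theta,j)\mapsto(\theta^+,j^+)$ of the first return
map of $\Pi_A\cup\Pi_B$, leading from $\Pi_i$ to~$\Pi_l$, in the cross
form
\begin{equation}
\label{cross}
  (\theta,j^+)\;\mapsto\;(\theta^+,j)=
  \Bigl(\Psi_l^+\bigl(j_{\rm out}(\theta,\theta^-),j^+\bigr),\
  j_{\rm in}(\theta,\theta^-)\Bigr).
\end{equation}
Here $\partial\theta^+/\partial j^+$ is bounded and the other three
partial derivatives tend to zero with~$\delta$.
After multiplying the co-ordinate~$j$ by a large constant, we have for
small~$\delta$
\begin{equation}
\label{cone}
  \max(|\D\theta^+|,|\D j|)\leq\tfrac12\max(|\D\theta|,|\D j^+|) .
\end{equation}

For each bi-infinite word in $A,B$ without~$BB$, the
equations~\eqref{cross} thus define a contraction on a space of sequences
with the supremum norm.
Its fixed point is the unique orbit that follows these branches.
By~\eqref{cone} the cone $|\D j|\geq|\D\theta|$ is mapped strictly into
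itself and expanded by a factor of at least~$2$.
The same holds for $|\D\theta|\geq|\D j|$ under the inverse map.
So these orbits form a hyperbolic set.
The word $\ldots AAA\ldots$ gives~$\gamma_h$, and $\ldots AABAA\ldots$
gives a transverse homoclinic orbit.
Both avoid the invariant set $\{Z_1=0\}$.

The orbit $\gamma_h$ depends continuously on~$h$.
Being a hyperbolic periodic orbit of an analytic system, it then depends
analytically on~$h$.
Its period satisfies $T(h)\asymp\delta^{-2}\to\infty$.
This proves theorem~\ref{thmhorse}.

\section{Reconstruction of the dynamics}
\label{secrec}

\subsection{Higher order normal forms}
\label{sechigher}

Let $ab\neq0$ and let $\cH$ be a truncated normal form of order $\geq3$.
On the sphere $|Z|=\eps$ its reduced flow is, after scaling, an
$O(\eps)$ perturbation of the flow of~$K$.
For all small~$\eps$ the hyperbolic periodic orbit and its transverse
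homoclinic orbit persist on an interval of levels.
An analytic integral is constant on each such level near these orbits,
see~\cite[ch.~III]{mos73}.
Hence the differential of any analytic function that commutes with $H_2^0$
and~$\cH$ lies in the span of $\D H_2^0$ and~$\D\cH$ on open sets
arbitrarily close to the origin.
Thus $\cH$ is not integrable.

\subsection{Fast periodic forcing}

Structural stability does not carry the horseshoe over to $3$~dof.
There it has two neutral directions, the fast angle and the value of~$K$.
The terms beyond the normal form, however small, may let $K$ drift out of
the range where the horseshoe exists.
We select orbits without drift by extremising the action over the flight
times.
Variational gluing of this kind is familiar from work on diffusion,
e.g.~\cite{bes96,BT99}, where it serves to create drift.

\begin{proposition}
\label{propforce}
Let $K$ be a real analytic Hamiltonian on an open subset of~$\R^4$ with a
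family of hyperbolic periodic orbits $\gamma_h\subseteq\{K=h\}$ of
period~$T(h)$.
Suppose that $T'(h_0)\neq0$ and that $\gamma_{h_0}$ has a transverse
homoclinic orbit.
Let $U$ be a compact neighbourhood of these two orbits.
Then there are $\eta,T_*>0$ with the following property.

If $\cK(z,t)$ is smooth, has period $\varpi\leq\eta$ in~$t$ and satisfies
$\|\cK-K\|_{C^2(U\times\R)}\leq\eta$, then the flow of~$\cK$ on
$U\times\R/\varpi\Z$ has a Poincar\'e map with flight times at most~$T_*$
which, on a compact invariant set, has the full shift on two symbols as a
factor.
\end{proposition}

\begin{proof}
{\em Two branches.}
Near a point of~$\gamma_{h_0}$ choose analytic canonical flow box
co-ordinates $(x,y,\sigma,h)$ with $h=K$.
Let $f_h(x,y)$ be the Poincar\'e map of $\{\sigma=0\}$.
An $h$--dependent area preserving change of $(x,y)$ becomes canonical
after adding a function of $(x,y,h)$ to~$\sigma$.
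We may therefore assume that the local stable and unstable manifolds
of~$f_h$ are the $x$-- and the $y$--axis.

Work on a small complex polydisc $|x|,|y|\leq2\rho_0$,
$|h-h_0|\leq2\rho_1$.
There the cross form $(x,y')\mapsto(x',y)$ of $(x',y')=f_h(x,y)$ is a
contraction, with $|x'|\leq\lambda|x|$ and $|y|\leq\lambda|y'|$ for some
$\lambda<1$.
So for every~$N$ there is a unique orbit segment of length~$N$ with given
$x_0$ and~$y_N$.
It is holomorphic in $(x_0,y_N,h)$ and satisfies
$|x_l|\leq2\rho_0\lambda^l$ and $|y_l|\leq2\rho_0\lambda^{N-l}$.
Each step takes the time $T(h)+O(|x_l|+|y_l|)$, so the segment takes
$NT(h)+O(1)$.

The homoclinic orbit defines a map $g_h:(x^-,y^-)\mapsto(x^+,y^+)$ from a
neighbourhood of $(0,y^*)$ to one of $(x^*,0)$, where
$0<|x^*|,|y^*|<\rho_0$.
By transversality $(x^+,y^-)$ is a holomorphic function of $(x^-,y^+,h)$
near $(0,0,h_0)$.
We shrink $\rho_1$ accordingly, and so that $T'\neq0$ for
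$|h-h_0|\leq\rho_1$.
By Cauchy's estimates, joining two segments of length~$N$ through~$g_h$ is
again a contraction problem for large~$N$.
Thus both $F_0=f_h^{2N}$ and $F_1=f_h^Ng_hf_h^N$ have cross forms and
flight times~$v$ with
\[
  (x',y)=O(\lambda^N), \qquad v=2NT(h)+O(1)
\]
as functions of $(x,y',h)$ on the polydisc.
On the real box $|x|,|y'|\leq\rho_0$, $|h-h_0|\leq\rho_1$, and slightly
beyond, these estimates may be differentiated.
The two branches have disjoint domains and disjoint images, as one sees
from the middle of the segments.

Let $\mathcal V$ be the interval with end points
$2NT(h_0\pm\frac12\rho_1)$.
For large~$N$ we may use $v\in\mathcal V$ instead of~$h$ as a variable.
We fix $N$ so large that for both branches
\begin{itemize}
\item[(a)] $(x,y')\mapsto(x',y)$ maps $[-\rho_0,\rho_0]^2$ into its
interior, with derivative of norm less than~$\frac12$ in the maximum norm;
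\item[(b)] $T'(h_0)(h-h_0)$ is positive for $v$ within distance~$1$ of the
right end of~$\mathcal V$, and negative within distance~$1$ of the left
end.
\end{itemize}
Put $T_*=\max\mathcal V$.

{\em The perturbed branches.}
On $\{\sigma=0\}\times\R$ use the co-ordinates $(x,y,e,t)$ with $e=\cK$.
For small $\eta<1$ the two maps $(x,y,e,t)\mapsto(x',y',e',t+v)$ defined
by the flow of~$\cK$ are $C^1$--close to the unperturbed ones, uniformly
in~$t$.
Hence $x',y,e,e'$ are functions of
$(x,y',t,v)\in[-\rho_0,\rho_0]^2\times\R\times\mathcal V$, of
period~$\varpi$ in~$t$.
Property~(a) persists, and so does (b) with $e'$ in place of~$h$.

On the section the Poincar\'e--Cartan form is $y\,\D x-e\,\D t$, up to the
differential of a function of $(x,y,h)$.
Its change under either map is the differential of the action along the
orbit piece, which is periodic in~$t$.
So there are functions $W_0,W_1$ of $(x,y',t,v)$, of period~$\varpi$
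in~$t$, with
\begin{equation}
\label{gen}
  \D W_i=y\,\D x+x'\,\D y'+(e'-e)\,\D t+e'\,\D v .
\end{equation}

{\em Gluing.}
Let $i_0\ldots i_{n-1}$ be a word in $0,1$.
For arbitrary $t_l\in\R/\varpi\Z$ and $v_l\in\mathcal V$ consider $n$
orbit pieces.
The $l$th piece lies on the branch~$i_l$ and has the data
$(x_l,y_{l+1},t_l,v_l)$, where $x_0=y_n=0$.
By~(a) there are unique $x_l,y_l$, $0<l<n$, depending smoothly on $(t,v)$,
for which the co-ordinates $x$ and~$y$ match at all junctions.
With these values put
\[
  \cA(t,v)=\sum_{l=0}^{n-1}
    \bigl(W_{i_l}(x_l,y_{l+1},t_l,v_l)-h_0v_l\bigr)
    -\sum_{l=1}^{n-1}x_ly_l .
\]
By~\eqref{gen} and the matching conditions,
\begin{equation}
\label{dA}
  \D\cA=\sum_{l=0}^{n-1}
    \bigl((e_l'-e_l)\,\D t_l+(e_l'-h_0)\,\D v_l\bigr) .
\end{equation}
Minimise $T'(h_0)\cA$ on the compact set where the times match as well,
\[
  \mathcal T=\{\,(t,v)\;:\;t_{l+1}=t_l+v_l \bmod\varpi,\ \ 0\leq l<n-1\,\}.
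\]
Suppose that at the minimum some $v_l$ is an end point of~$\mathcal V$.
Move $v_l$ inwards by exactly~$\varpi$ and keep all other variables fixed.
The new point lies in~$\mathcal T$ again.
By (b) and~\eqref{dA} the function $T'(h_0)\cA$ decreases strictly on the
way, a contradiction.

So all $v_l$ are interior points.
For $0<l<n$ we may then shift $(t_l,v_{l-1},v_l)$ in the direction
$(1,1,-1)$ without leaving~$\mathcal T$.
By~\eqref{dA} the derivative of~$\cA$ in this direction is
$e_{l-1}'-e_l$, which must vanish.
All four co-ordinates now match, and the pieces form one orbit.

Thus every finite word is realised.
The two branches have disjoint compact domains and images.
By compactness the set of points whose whole orbit stays in these domains
is mapped onto $\{0,1\}^{\Z}$ by the itinerary.
\end{proof}

\subsection{Reconstruction to $3$ degrees of freedom}

We prove theorem~\ref{thmentropy}.
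Put $E=\frac12\eps^2$ and $\nu=\eps\tilde\nu$ with $\tilde\nu$ bounded.
We study $\eps^{-2}H_\nu(\eps\,\cdot)$ on the level~$\frac12$; this
scaling does not change time.
In the co-ordinates~$Z$ the derivative of the vector field is
skew-symmetric up to $O(\eps)$.
The time one map therefore has Lipschitz constant $\E^{O(\eps)}$ on a
$5$--dimensional manifold, which gives the upper bound
in~\eqref{entropy}.

Three steps of averaging~\cite{SVM07} bring the Hamiltonian into the form
\begin{equation}
\label{avg}
  H_2^0+\eps\mathcal N+\eps^4\mathcal R, \qquad
  \{H_2^0,\mathcal N\}=0, \qquad
  \mathcal N=\cH_3+O(\eps+|\tilde\nu|),
\end{equation}
with $\mathcal R=O(1)$ and both estimates valid in every $C^r$--norm.

Let $ab\neq0$.
Where $Z_1\neq0$ write
$Z=(|Z_1|\E^{\I\phi},\,\zeta_2\E^{2\I\phi},\,\zeta_3\E^{4\I\phi})$.
Then $\phi$ is conjugate to $J=H_2^0$, and $\zeta=(\zeta_2,\zeta_3)$ gives
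canonical co-ordinates on the reduced phase space, up to constant factors.
Since $T(h)\to\infty$ as $h\to0$, theorem~\ref{thmhorse} provides an $h_0$
with $T'(h_0)\neq0$.
Choose $U\subseteq\{Z_1\neq0\}$ as in proposition~\ref{propforce}.
Over~$U$ the energy level of~\eqref{avg} is a graph
\[
  J=\tfrac12-\eps\tilde{\mathcal N}(\zeta)
    -\eps^4\tilde{\mathcal R}(\zeta,\phi), \qquad
  \tilde{\mathcal N}=\tfrac b2K+O(\eps+|\tilde\nu|) .
\]
With $\phi$ as time the motion on this level has the Hamiltonian~$-J$.
With $t=\frac12b\eps\phi$ as time the Hamiltonian is
\[
  \cK(\zeta,t)=\frac2b\Bigl(\tilde{\mathcal N}(\zeta)
    +\eps^3\tilde{\mathcal R}\bigl(\zeta,\tfrac{2t}{b\eps}\bigr)\Bigr).
\]
It has period $\pi b\eps$, and $\|\cK-K\|_{C^2}=O(\eps+|\tilde\nu|)$,
derivatives in~$t$ included.
So proposition~\ref{propforce} applies for all small $\eps$
and~$\tilde\nu$.

The resulting Poincar\'e map has entropy at least $\log2$.
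As $\dot\phi=1+O(\eps)$, its flight times are at most $4T_*/(b\eps)$ in
the original time.
By the variational principle and Abramov's formula~\cite{abr59}, the
suspension flow has entropy at least $b\eps\log2/(4T_*)$.
The suspension is mapped onto a compact invariant subset of the energy
level.
This map is boundedly finite-to-one, because an orbit piece meets the
section a bounded number of times, and so it preserves
entropy~\cite{bow71}.
This is the lower bound in~\eqref{entropy}.

Now let $ab=0$ and $\nu=0$.
Under the flow of~$\cH_3$ one of $Z_1$, $Z_3$ is constant, and the motion
of the other two variables reduces to $1$~dof.
Every ergodic measure lies over an equilibrium or a periodic orbit of this
reduced flow, where the motion is conditionally periodic.
Hence the flow of~$\cH_3$ has zero entropy on $|Z|=1$.
Identify the energy level with this sphere by radial projection.
The flow of~$H_2^0$ has period~$2\pi$, so the time
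$2\pi\lfloor1/\eps\rfloor$ map of~\eqref{avg} converges in~$C^\infty$ to
the time~$2\pi$ map of~$\cH_3$.
Topological entropy is upper semi-continuous on the $C^\infty$
diffeomorphisms of a compact manifold~\cite{yom87,new89}.
Therefore $\htop(E)/\eps\to0$, and theorem~\ref{thmentropy} is proved.

Theorem~\ref{thmchain} now follows from section~\ref{secchain},
section~\ref{sechigher} and theorem~\ref{thmentropy}.
Returning to $4$~dof only adds the uniform motion of the centre of mass.

\section{Conclusions}
\label{secconcl}

For $\alpha\neq0$ the $1{:}2{:}4$~resonant chain has an integrable normal
form at two mass configurations only.
One comes from a reflection symmetry of the ring.
The other has four different masses and comes from a sign change of one
cubic coefficient.

All remaining chains, including those with two adjacent masses equal, are
chaotic at every small energy.
The chaos acts on the timescale $1/\sqrt E$ of the cubic terms, the
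shortest one possible.
By theorem~\ref{thmentropy} it survives changes of the masses by a small
multiple of~$\sqrt E$.

The constants in~\eqref{entropy} are not explicit, and we make no claim
about the measure of the chaotic set.
It also remains open whether the entropy is positive for the two
configurations \eqref{sym} and~\eqref{new}.

\end{document}
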